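\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}_\kappa}
\DeclareMathOperator{\dist}{dist}

\title[Polynomial mixing by averaging over one turn]
{Polynomial mixing under a stationary Euler flow:\\
a short proof by averaging over one turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crippa, Luc\`a and Schulze proved that a certain stationary Euler flow on the
disk mixes every bounded datum with zero mean on circles. They also proved
that the geometric mixing scale is $O(t^{-1})$ for continuous data and
$O(t^{-\alpha/2})$ for $W^{\alpha,1}$ data. We deduce all of this from one
elementary inequality, obtained by averaging the solution over radial segments
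of length $1/t$. The proof uses no tilings, step functions or Fourier
analysis. It gives explicit constants and improves the dependence on the
accuracy $\kappa$ for continuous data from $\kappa^{-2}$ to $\kappa^{-1}$.
We also show that the exponent $\alpha/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_R\subset\R^2$ be the open disk of radius $R$ centered at the origin,
and let $(r,\theta)$ be polar coordinates. Consider
\[
 \partial_t\rho+\operatorname{div}(u\rho)=0,\qquad \rho|_{t=0}=f,\qquad
 u=2\pi r^2(\sin\theta,-\cos\theta).
\]
Since $\operatorname{div}u=0$ and $u\cdot\nabla=-2\pi r\,\partial_\theta$,
the solution at time $t$ is
\begin{equation}\label{sol}
 \rho_t(r,\theta)=f(r,\theta+2\pi tr).
\end{equation}
Call $f$ \emph{admissible} if it is bounded, vanishes outside
$\overline{B_1}$, and satisfies
\begin{equation}\label{mean}
 \int_0^{2\pi}f(r,\theta)\,d\theta=0\qquad\text{for a.e.\ }r>0.
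\end{equation}
We write $M=\|f\|_\infty=\|\rho_t\|_\infty$ and exclude the trivial case
$M=0$.

For $\kappa\in(0,1)$, the \emph{geometric mixing scale} $\G(\rho_t)$ is the
infimum of those $\varepsilon>0$ for which $|\int_D\rho_t|\le\kappa M|D|$ for
every disk $D\subset\R^2$ of radius $\varepsilon$ \cite{Br}. The
\emph{functional mixing scale} \cite{MMP} is
\[
 \|\rho_t\|_{\dot H^{-1}}=\sup\Big\{\int_{B_1}\rho_t\,\xi\,dx:\
 \xi\in H^1(B_1),\ \|\nabla\xi\|_{L^2(B_1)}\le1\Big\}.
\]
The seminorm of $\dot W^{\alpha,1}(B_1)$ is
\[
 [f]_\alpha=\iint_{B_1\times B_1}\frac{|f(y)-f(z)|}{|y-z|^{2+\alpha}}\,dy\,dz
 \quad(0<\alpha<1),\qquad [f]_1=\|\nabla f\|_{L^1(B_1)}.
\]
These are the conventions of \cite{CLS}.

\subsection*{Previous results}
The main result of Crippa, Luc\`a and Schulze
\cite[Theorems 1.6 and 1.7]{CLS} is the following.

\begin{theoremA}
Let $f$ be admissible and $\kappa\in(0,1)$.
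\begin{enumerate}
\item[(a)] $\G(\rho_t)\to0$ and $\|\rho_t\|_{\dot H^{-1}}\to0$ as
$t\to\infty$.
\item[(b)] If $f\in C(\overline{B_1})$, then
$\G(\rho_t)\le C\kappa^{-2}t^{-1}$ for $t\ge t_0(f,\kappa)$, where $C$ is an
absolute constant.
\item[(c)] If $f\in\dot W^{\alpha,1}(B_1)$ with $0<\alpha\le1$, then
$\G(\rho_t)\le C_1t^{-\alpha/2}$ for $t\ge C_2$, where $C_1$ and $C_2$ depend
only on $\alpha$, $\kappa$, $[f]_\alpha$ and $M$.
\end{enumerate}
\end{theoremA}

Their proof tiles the disk by annular sectors. It estimates the tile averages
of solutions with piecewise constant data, separately for small and large
tiles. It passes from tiles to disks, and from tiles to $\dot H^{-1}$ by a
Poincar\'e inequality on each tile. Finally it approximates $f$ by step
functions, controls an exceptional set, and balances two dyadic scales against
$t$. The same method bounds $\|\rho_t\|_{\dot H^{-1}}$ by
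$Ct^{-\alpha/(\alpha+1)}$ for $C^{0,\alpha}$ data and by
$Ct^{-\alpha/(\alpha+4)}$ for $\dot W^{\alpha,1}$ data
\cite[Proposition 1.8]{CLS}.

As recorded in \cite{CLS}, Fourier methods \cite{Z1,BCZ} give weak convergence
of $\rho_t$ to zero, and the functional rates $t^{-\alpha}$ for
$\dot H^\alpha$ data and $t^{-\alpha/2}$ for $\dot W^{\alpha,1}$ data. Part (a)
alone also follows from this weak convergence by compactness. Zillinger
\cite{Z2} bounds geometric scales by functional ones, but in the plane his
bound by the $H^{-1}$ norm loses a square root, so it does not turn these
rates into (b) or (c).

More recently, Liss and Luan \cite{LL} gave a physical-space proof of negative
Sobolev decay for shear flows on the torus, for data that are Lipschitz across
the streamlines. Hu, Li and Zhang \cite{HLZ} obtained $1/t$ rates for a class
of Hamiltonian flows away from equilibria, both in $H^{-1}$ for $H^1$ data and
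for a different geometric scale in which the accuracy is not fixed. Neither
result contains Theorem A. I know of no proof of the whole theorem other than
the original one.

\subsection*{What is new}
The main contribution is a short proof of Theorem A, in the stronger form
below. Let $T_a(r,\theta)=(r+a,\theta)$ be the outward radial shift. For
$0<h<1$ and $1\le p\le\infty$, define the radial modulus of continuity
\[
 \omega_p(h)=\sup_{0<a\le h}\|f\circ T_a-f\|_{L^p(B_{1-a})}.
\]
It involves only values of $f$ inside $B_1$, so a jump across $\partial B_1$
does not affect it.

\begin{theorem}\label{main}
Let $f$ be admissible, $\kappa\in(0,1)$ and $t>1$.
\begin{enumerate}
\item[(a)] For $1<p\le\infty$, with $C_p$ depending only on $p$,
\begin{align}
 \G(\rho_t)&\le\max\bigg\{\frac{8}{\kappa t},\
   \sqrt{\frac{\omega_1(1/t)}{\kappa M}}\bigg\},\label{geo}\\
 \|\rho_t\|_{\dot H^{-1}}&\le C_p\Big(\frac Mt+\omega_p(1/t)\Big).\label{fun}
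\end{align}
Both mixing scales tend to zero as $t\to\infty$.
\item[(b)] $\G(\rho_t)\le 8/(\kappa t)$ whenever
$\omega_\infty(1/t)\le\kappa M/2$. If $f\in C(\overline{B_1})$, this is the
case for all large $t$.
\item[(c)] If $f\in\dot W^{\alpha,1}(B_1)$ with $0<\alpha\le1$, then
\[
 \G(\rho_t)\le\max\bigg\{\frac8\kappa,\
 \sqrt{\frac{3[f]_\alpha}{\kappa M}}\bigg\}\,t^{-\alpha/2}.
\]
\item[(d)] Let $0<\alpha\le1$. If $f\in C^{0,\alpha}(B_1)$, then
$\|\rho_t\|_{\dot H^{-1}}\le C\|f\|_{C^{0,\alpha}}\,t^{-\alpha}$. If
$f\in\dot W^{\alpha,1}(B_1)$, then
$\|\rho_t\|_{\dot H^{-1}}\le C_{\alpha,\beta}(M+[f]_\alpha)\,t^{-\beta}$ for
every $\beta\in(0,\alpha)$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) contain Theorem A. In addition, (a) is now quantitative for
every admissible datum, (b) has $\kappa^{-1}$ in place of $\kappa^{-2}$, and
(c) holds for all $t>1$. Part (d) improves both rates of
\cite[Proposition 1.8]{CLS}. Section~\ref{s:sharp}, which is independent of
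the proof, shows that the exponent in (c) is optimal.

The idea is that along any radial segment of length $1/t$, the angle in
\eqref{sol} makes exactly one turn. By \eqref{mean}, the average of $\rho_t$
over the segment therefore sees only the radial increments of $f$.
Cancellation over full turns is also the mechanism in \cite{CLS} and
\cite{LL}, where segments are cut into periods. We use a moving (Steklov)
average instead, in the spirit of the classical bound for Fourier coefficients
by the modulus of continuity \cite[Chapter II]{Zy}. This makes the
cancellation an exact identity for every admissible $f$, so that no
approximate solution is needed.

\section{The inequality}

\begin{lemma}\label{key}
Let $f$ be admissible, $t>1$, $1\le p\le\infty$ and $1/p+1/p'=1$. For every
compactly supported Lipschitz function $\xi$ on $\R^2$,
\begin{equation}\label{ineq}
 \Big|\int\rho_t\,\xi\,dx\Big|\le
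 \frac{2M}{t}\,\|\nabla\xi\|_{1}+\omega_p(1/t)\,\|\xi\|_{p'} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f$ is Borel and $|f|\le M$ everywhere. Put $h=1/t$ and
\[
 g(r,\theta)=\frac1h\int_0^h\rho_t(r+a,\theta)\,da\quad\text{for }r<1-h,
 \qquad g=0\quad\text{for }r\ge1-h .
\]

\emph{Step 1: the average $g$ is small.} As $a$ runs over $(0,h)$, the angle
$\theta+2\pi t(r+a)$ makes one turn at constant speed. By \eqref{mean},
$\int_0^hf(r,\theta+2\pi t(r+a))\,da=0$ for a.e.\ $r$. Subtracting this from
the integral defining $g$, we get
\[
 g(r,\theta)=\frac1h\int_0^h(f\circ T_a-f)\big(r,\theta+2\pi t(r+a)\big)\,da
 \qquad\text{a.e.\ in }B_{1-h}.
\]
For fixed $a$, the map $(r,\theta)\mapsto(r,\theta+2\pi t(r+a))$ rotates each
circle, so it preserves the norm of $L^p(B_{1-h})$. Minkowski's inequality
gives $\|g\|_p\le\omega_p(h)$. Hence
$|\int g\,\xi\,dx|\le\omega_p(h)\|\xi\|_{p'}$.

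\emph{Step 2: the remainder $v=\rho_t-g$ has a small primitive.} Fix $\theta$
and omit it from the notation. For an interval $J\subset(0,1)$, let
$J'=J\cap(0,1-h)$. The symmetric difference of $J$ and $J'+a$ has length at
most $h+2a$, so
\[
 \Big|\int_Jv\,dr\Big|
 =\bigg|\frac1h\int_0^h\Big(\int_J\rho_t\,dr-\int_{J'+a}\rho_t\,dr\Big)da\bigg|
 \le\frac Mh\int_0^h(h+2a)\,da=2Mh .
\]
Since $v=0$ for $r>1$, this bound holds for all intervals in $(0,\infty)$.
Therefore
\[
 W(r):=\int_0^rv(s)\,s\,ds=\int_0^r\Big(\int_b^rv(s)\,ds\Big)db
 \qquad\text{satisfies}\qquad|W(r)|\le2Mhr .
\]
Integrating by parts,
\[
 \Big|\int_0^\infty v\,\xi\,r\,dr\Big|
 =\Big|\int_0^\infty W\,\partial_r\xi\,dr\Big|
 \le2Mh\int_0^\infty|\partial_r\xi|\,r\,dr .
\]
Integration in $\theta$ gives $|\int v\,\xi\,dx|\le2Mh\|\nabla\xi\|_1$. Adding
the bound from Step 1 proves \eqref{ineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}

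We need the radial versions of two standard facts about translations. They do
not involve the flow.

\begin{lemma}\label{mod}
If $f\in L^1(B_1)$, then $\omega_1(h)\to0$ as $h\to0$. If moreover
$f\in\dot W^{\alpha,1}(B_1)$ with $0<\alpha\le1$, then
$\omega_1(h)\le3[f]_\alpha h^\alpha$.
\end{lemma}

\begin{proof}
The shift $T_a$ expands area: for $F\ge0$,
\begin{equation}\label{area}
 \int_{B_{1-a}}F\circ T_a\,dx
 =\int_0^{2\pi}\!\!\int_a^1F(s,\theta)\,(s-a)\,ds\,d\theta
 \le\int_{B_1}F\,dx .
\end{equation}
Thus replacing $f$ by $\varphi\in C(\overline{B_1})$ changes $\omega_1$ by at
most $2\|f-\varphi\|_{L^1(B_1)}$. Such $\varphi$ are uniformly continuous and
dense in $L^1(B_1)$, so the first claim follows.

For the second claim, let $x\in B_{1-a}$. If $\alpha=1$, then $f$ is locally
absolutely continuous on almost every radius, so
$|f(T_ax)-f(x)|\le\int_0^a|\nabla f|(T_sx)\,ds$ for a.e.\ $x$. Integrate in
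$x$ and use \eqref{area}.

If $\alpha<1$, put $K(y)=\int_{B_1}|f(y)-f(z)|\,|y-z|^{-2-\alpha}dz$, so that
$\int_{B_1}K=[f]_\alpha$. The disk $\{z:|z-x|<a\}$ lies in $B_1$, and
$|z-T_ax|<2a$ on it. Averaging
$|f(T_ax)-f(x)|\le|f(T_ax)-f(z)|+|f(z)-f(x)|$ over this disk gives
\[
 |f(T_ax)-f(x)|\le\frac{(2a)^{2+\alpha}K(T_ax)+a^{2+\alpha}K(x)}{\pi a^2}.
\]
By \eqref{area}, the integral of the right side over $B_{1-a}$ is at most
$\frac9\pi[f]_\alpha a^\alpha\le3[f]_\alpha a^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The geometric scale.} Let $D\subset\R^2$ be any disk of radius
$\varepsilon$. Apply \eqref{ineq}, with $p=\infty$ and with $p=1$, to
$\xi=(1-\dist(\cdot,D)/\delta)_+$. Here
$\|\nabla\xi\|_1=2\pi\varepsilon+\pi\delta$. Letting $\delta\to0$, we obtain
\begin{equation}\label{disk}
 \frac1{|D|}\Big|\int_D\rho_t\,dx\Big|\le\frac{4M}{\varepsilon t}
 +\min\Big\{\omega_\infty(1/t),\ \frac{\omega_1(1/t)}{\pi\varepsilon^2}\Big\}.
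\end{equation}
The first term is at most $\kappa M/2$ if $\varepsilon\ge8/(\kappa t)$. The
second is at most $\kappa M/2$ if either $\omega_\infty(1/t)\le\kappa M/2$ or
$\varepsilon^2\ge\omega_1(1/t)/(\kappa M)$.

The first alternative proves (b), because $\omega_\infty(h)\to0$ for
$f\in C(\overline{B_1})$ by uniform continuity. The second proves
\eqref{geo}. By Lemma~\ref{mod}, \eqref{geo} gives both $\G(\rho_t)\to0$
and (c).

\emph{The functional scale.} Let $1<p\le\infty$, and let $\xi\in H^1(B_1)$
with $\|\nabla\xi\|_{L^2(B_1)}\le1$. Since $\int\rho_t=0$, we may assume
$\int_{B_1}\xi=0$. By the Poincar\'e inequality and the extension theorem for
the disk, $\xi$ extends to a function in $H^1_0(B_2)$ whose norm is at most an
absolute constant. The space $H^1_0(B_2)$ embeds continuously in $W^{1,1}$
and, as $p'<\infty$, in $L^{p'}$; see \cite[Chapter 5]{Ev} for these facts. So
\eqref{ineq} holds for $\xi$ by density, with
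$\|\nabla\xi\|_1+\|\xi\|_{p'}\le C_p$. This proves \eqref{fun}.

For $p<\infty$ we have $\omega_p\le(2M)^{1-1/p}\omega_1^{1/p}$. Taking $p=2$
and using Lemma~\ref{mod} gives $\|\rho_t\|_{\dot H^{-1}}\to0$, which
completes (a). Taking $p=\infty$ and $p=\alpha/\beta$ gives the two statements
of (d).
\end{proof}

\section{The exponent $\alpha/2$ is optimal}\label{s:sharp}

\begin{proposition}
For each $\alpha\in(0,1]$ there are an admissible
$f\in\dot W^{\alpha,1}(B_1)$ and times $t_n\to\infty$ such that
\[
 \G(\rho_{t_n})\ge\frac{t_n^{-\alpha/2}}{4\log t_n}
 \qquad\text{for all }n\ge1\text{ and all }\kappa\in(0,1).
\]
\end{proposition}

\begin{proof}
We place spirals near the origin, the $n$th of which unwinds at time $t_n$.
Fix a smooth function $\phi$ supported in $\{1/8<|x|<1\}$, with
$\phi(-x)=-\phi(x)$, $|\phi|\le1$, and $\phi=1$ on the disk of radius $1/4$
centered at $(1/2,0)$. For $n\ge1$ set
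\[
 \delta_n=8^{-n},\qquad t_n=(n\delta_n)^{-2/\alpha},\qquad
 f_n(r,\theta)=\phi(r/\delta_n,\ \theta-2\pi t_nr).
\]
Note that $t_n\ge64^n/n^2\ge8^n=1/\delta_n$. The functions $f_n$ are odd and
are supported in the disjoint annuli $\{\delta_{n+1}<r<\delta_n\}$. Hence
$f=\sum_nf_n$ is admissible, with $M=1$.

We have $|\nabla f_n|\le C(\delta_n^{-1}+t_n)\le2Ct_n$, and therefore
$[f_n]_\alpha\le C_\alpha\delta_n^2t_n^\alpha$. This is immediate for
$\alpha=1$. For $\alpha<1$ it follows by scaling from
\[
 [f_n]_\alpha\le2\,|B_{\delta_n}|\int_{\R^2}
 \frac{\min\{2,\,2Ct_n|z|\}}{|z|^{2+\alpha}}\,dz .
\]
Since $\delta_n^2t_n^\alpha=n^{-2}$ is summable, $f\in\dot W^{\alpha,1}(B_1)$.

By \eqref{sol}, $\rho_{t_n}(x)=\phi(x/\delta_n)$ on the $n$th annulus. So
$\rho_{t_n}=1$ on a disk of radius $\delta_n/4$, and no
$\varepsilon\le\delta_n/4$ satisfies the condition defining $\G$. Thus
$\G(\rho_{t_n})\ge\delta_n/4=t_n^{-\alpha/2}/(4n)$. Finally, $t_n\ge8^n$ gives
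$n\le\log t_n$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BCZ}
J. Bedrossian and M. Coti Zelati,
\emph{Enhanced dissipation, hypoellipticity, and anomalous small noise
inviscid limits in shear flows},
Arch. Ration. Mech. Anal. \textbf{224} (2017), 1161--1204.

\bibitem{Br}
A. Bressan,
\emph{A lemma and a conjecture on the cost of rearrangements},
Rend. Sem. Mat. Univ. Padova \textbf{110} (2003), 97--102.

\bibitem{CLS}
G. Crippa, R. Luc\`a and C. Schulze,
\emph{Polynomial mixing under a certain stationary Euler flow},
Physica D \textbf{394} (2019), 44--55. Statement numbers refer to
arXiv:1707.09909.

\bibitem{Ev}
L. C. Evans,
\emph{Partial Differential Equations}, 2nd ed.,
American Mathematical Society, 2010.

\bibitem{HLZ}
W. Hu, Z. Li and Y. Zhang,
\emph{Geometric and functional mixing by 2D stationary incompressible flows},
arXiv:2609.34168 (2026).

\bibitem{LL}
K. L. Liss and K. Luan,
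\emph{Uniform-in-diffusivity mixing by shear flows: stochastic and dynamical
perspectives},
arXiv:2603.09238 (2026).

\bibitem{MMP}
G. Mathew, I. Mezi\'c and L. Petzold,
\emph{A multiscale measure for mixing},
Physica D \textbf{211} (2005), 23--46.

\bibitem{Z1}
C. Zillinger,
\emph{Linear inviscid damping for monotone shear flows},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8799--8855.

\bibitem{Z2}
C. Zillinger,
\emph{On geometric and analytic mixing scales: comparability and convergence
rates for transport problems},
Pure Appl. Anal. \textbf{1} (2019), no.~4; arXiv:1804.11299.

\bibitem{Zy}
A. Zygmund,
\emph{Trigonometric Series}, Vol.~I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
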